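\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ES}{\operatorname{ES}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Pseudospectra of a Convection--Diffusion Operator]
{Pseudospectra of a Semiclassical Convection--Diffusion Operator:
a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

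\begin{abstract}
We give a short proof of Galkowski's theorem on the pseudospectrum and
quasimodes of $-h^2\Delta+h\la X,\partial\ra$, with $X$ constant and Dirichlet
conditions on a smooth bounded domain. Quasimodes come from a truncated Neumann
series, and their localization from a Carleman estimate with quadratic weights.
One assertion of the theorem, that quasimodes are negligible in the interior,
is false for some domains in each dimension $d\geq3$. We give a counterexample,
and prove that assertion under a geometric condition satisfied by all planar
and all convex domains. Every other assertion is proved as stated or in a
stronger form.
\end{abstract}
\maketitle

\section{Introduction}

The resolvent of a non-normal operator can be very large far from the spectrum
(see \cite{TE}). For semiclassical operators on $\R^d$ with symbol $p$, Dencker,
Sj\"ostrand, and Zworski \cite{DSZ} derived such growth from the nonvanishing of
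$\{p,\bar p\}$. A boundary can cause it even when this bracket is identically
zero. Reddy and Trefethen \cite{RT} showed this for convection--diffusion on an
interval, and Davies \cite[Section 9]{Da} constructed boundary quasimodes for
ordinary differential operators with variable coefficients. Galkowski \cite{G}
treated smooth domains in every dimension. His main theorem, of which we know
no other proof, is the subject of this paper.

Let $\Omega\subset\R^d$ be a bounded domain with $C^\infty$ boundary and outward
unit normal $\nu$. Fix $X\in\R^d\setminus\{0\}$ and put
\[
P=(hD)^2+i\la X,hD\ra=-h^2\Delta+h\la X,\partial\ra,\qquad P_z=P-z.
\]
A \emph{quasimode} for $z\in\C$ is a family
$u=u(h)\in H^2(\Omega)\cap H^1_0(\Omega)$, $0<h<h_0$, with
\[
\|u\|_{L^2}=1,\qquad P_zu=O_{L^2}(h^\infty).
\]
We write $\Lambda(P,\Omega)$ for the set of $z$ that have a quasimode. Its
closure is the \emph{semiclassical pseudospectrum}.

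\begin{defin}
A point of $\overline\Omega$ lies outside the \emph{essential support}
$\ES_h(u)$ if it has a neighborhood $V$ with
$\|u\|_{L^2(V\cap\Omega)}=O(h^\infty)$.
\end{defin}

This is the definition in \cite{G}, the sets intersected there being understood
to be closed. Following \cite{G}, we split the boundary into its illuminated
side, its shadow side, and the glancing points between them:
\[
\partial\Omega_\pm=\{x\in\partial\Omega:\pm\la X,\nu\ra>0\},\qquad
\Gamma_+=\partial\Omega\setminus\partial\Omega_-.
\]
The relative convex hull $\ch_{\overline\Omega}(\Gamma_+)$ is the smallest set
that contains $\Gamma_+$ and contains each segment in $\overline\Omega$ whose
endpoints it contains. We need one further notion.

\begin{defin}
A \emph{section} of $\Omega$ is a connected component $U$ of $A\cap\Omega$,
where $A$ is a two-dimensional affine plane parallel to $X$. The section is
\emph{exceptional} if its boundary in $A$ does not meet $\partial\Omega_-$.
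\end{defin}

\begin{theorem}\label{thm:main}
Let $P$ and $\Omega$ be as above.
\begin{enumerate}
\item $\Lambda(P,\Omega)=\{z\in\C:\Re z>(\Im z)^2|X|^{-2}\}$.
\item Every quasimode $u$ satisfies
\[
\ES_h(u)\subset\ch_{\overline\Omega}(\Gamma_+)\quad\text{and}\quad
\ES_h(u)\cap\overline{\partial\Omega_+}\neq\emptyset.
\]
Each point of $\ES_h(u)\setminus\partial\Omega$ lies in an exceptional section.
\item For every $x_0\in\partial\Omega_+$ and every $z\in\Lambda(P,\Omega)$ there
is a quasimode $u$ for $z$ with $\ES_h(u)=\{x_0\}$. If $\partial\Omega$ is real
analytic near $x_0$, it can be chosen with $P_zu=O_{L^2}(e^{-c/h})$, $c>0$.
\item Every quasimode $u$ satisfies $\ES_h(u)\cap\partial\Omega_-=\emptyset$.
\item If $\Omega$ has no exceptional section, every quasimode $u$ satisfies
$\ES_h(u)\subset\Gamma_+$. This applies if $d\leq2$, if $\Omega$ is convex, and
more generally if each plane $A$ as above that meets $\Omega$ is tangent to
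$\partial\Omega$ at no more than countably many points.
\end{enumerate}
\end{theorem}

The five parts correspond to those of \cite[Theorem 1]{G}. There (1) is stated
for the closure, (3) for $z$ in an open dense set, (4) at points where
$\partial\Omega$ is strictly convex or strictly concave, and (5) for $d=2$.

In one respect Theorem \ref{thm:main} says less. Part (2) in \cite{G} also
asserts that $\ES_h(u)\subset\partial\Omega$ for \emph{every} smooth domain. We
do not prove this, because it is false.

\begin{theorem}\label{thm:example}
Let $d\geq3$ and $X=e_1$. There are a bounded domain $\Omega$ with $C^\infty$
boundary, a closed ball $K\subset\Omega$, and a quasimode $u$ for $z=1/4$ such
that $\|u\|_{L^2(K)}\geq h^4$ for all small $h$. In particular,
$\ES_h(u)\not\subset\partial\Omega$.
\end{theorem}

\noindent{\bf Remark:} Interior points are excluded in \cite[Section 8.4]{G} by
finding, in the section through such a point, a point outside the convex hull of
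$\Gamma_+$. This is impossible for an exceptional section, which lies inside that
hull, and \cite[Lemma 8.10]{G} overlooks this case. Theorem \ref{thm:main} covers
every domain to which that argument applies. We do not claim that each
exceptional section carries a quasimode.

\section{Outline of the Proof}

The restriction on $z$ follows from one integration by parts. It takes the place
of the Calder\'on projectors of \cite{G}.

Near an illuminated point, $P_z$ is a perturbation of an ordinary differential
operator with constant coefficients, all of whose solutions decay into $\Omega$.
We treat the perturbation by a Neumann series, so there is no eikonal equation
to solve and double roots need no special care. For an analytic boundary,
Cauchy's inequalities allow us to keep $c/h$ terms. The stretched normal
variable is classical in boundary layer theory \cite{VL}, and the use of
shrinking polydiscs comes from the abstract Cauchy--Kovalevskaya theorem
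\cite{N}.

For localization we use Galkowski's Carleman estimate \cite[Lemma 7.1]{G} and his
weights of polynomial size in $h$. We reprove the estimate for quadratic weights
and drop his requirement that they be convex. A single local weight, convexified
in one direction as in \cite[Chapter 28]{H}, then does two jobs. It removes the
whole shadow side, and it restricts the exterior normals of the interior
wavefront set. An argument of Bony \cite{B} turns that restriction into
propagation along planes. Such propagation is due to Duistermaat and H\"ormander
\cite[Section 7]{DH}, whose proof by Fourier integral operators is adapted in
\cite{G}. Godin \cite{Go} used Carleman estimates for a related propagation
theorem.

Section \ref{sec:prelim} fixes notation and section \ref{sec:range} gives the
restriction on $z$. Quasimodes are built in section \ref{sec:construct}. The
Carleman estimate is proved in section \ref{sec:carleman} and applied in section
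\ref{sec:support}, which completes the proof of Theorem \ref{thm:main}. Section
\ref{sec:example}, which that proof does not use, contains the counterexample.

\section{Preliminaries and Notation}\label{sec:prelim}

Replacing $h$ by $h/|X|$ and $z$ by $z/|X|^2$, we assume that $|X|=1$. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$,
and extend $\la\cdot,\cdot\ra$ bilinearly to $\C^d$. A family is
\emph{negligible} on a set if it is $O(h^\infty)$ in $L^2$ of that set. To
\emph{patch} families $u_n$ along a sequence $h_n\downarrow0$ is to put
$u(h)=u_n(h)$ for $h_{n+1}<h\leq h_n$.

With $b=\Im z$, $\kappa=\Re z-b^2$, and $\omega=1-2ib$, we have
\begin{equation}\label{eq:Q}
Q:=e^{-ib\la X,x\ra/h}P_ze^{ib\la X,x\ra/h}
=-h^2\Delta+\omega h\la X,\partial\ra-\kappa.
\end{equation}
Let $w\in H^2(\Omega)$ and $\theta\in C_c^\infty(\R^d;\R)$, with $\theta w=0$ on
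$\partial\Omega$. Integration by parts in $(P_zw,\theta^2w)$ gives
\begin{equation}\label{eq:energy}
\|\theta h\partial w\|\leq
C\big(\|w\|_{L^2(\Omega\cap\supp\theta)}+\|P_zw\|_{L^2(\Omega\cap\supp\theta)}\big).
\end{equation}

We use one standard fact about Fourier multipliers (see \cite{Z}). If
$|\partial^\alpha q(\xi)|\leq C_\alpha(1+|\xi|)^{-|\alpha|}$ for all $\alpha$,
then $q(hD)$ is uniformly bounded on $L^2(\R^d)$, and its kernel is
$O(h^\infty)$, with all derivatives, at any fixed distance from the diagonal.

Extend a quasimode $u$ by zero to $\R^d$. Then $P_zu$ is a negligible function
plus a distribution that is supported in $\partial\Omega$ and bounded in
$H^{-2}(\R^d)$. Therefore, for $q$ as above,
\begin{equation}\label{eq:local}
P_zq(hD)u=q(hD)P_zu\quad\text{is negligible on compact subsets of }\Omega.
\end{equation}

For $\xi\in\R^d$, define a relatively closed set $F_\xi\subset\Omega$ as follows:
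$x\notin F_\xi$ if there are neighborhoods $V$ of $x$ and $V'$ of $\xi$ such that
$\chi(hD)u$ is negligible on $V$ for all $\chi\in C_c^\infty(V')$. This is the
slice at $\xi$ of the semiclassical wavefront set. Let $\Sigma$ be the real zero
set of the symbol $p_z(\xi)=|\xi|^2+i\la X,\xi\ra-z$.

\begin{lemma}\label{lem:slices}
For a quasimode $u$, we have $\ES_h(u)\cap\Omega=\bigcup_{\xi\in\Sigma}F_\xi$.
\end{lemma}

\begin{proof}
The kernel bound gives $F_\xi\subset\ES_h(u)$. Suppose that $x\in\Omega$ lies in
no $F_\xi$ with $\xi\in\Sigma$. Since $\Sigma$ is compact, a partition of unity
gives $\chi\in C_c^\infty(\R^d)$, equal to $1$ near $\Sigma$, with $\chi(hD)u$
negligible near $x$. So is $u-\chi(hD)u$, by \eqref{eq:local} with
$q=(1-\chi)/p_z$.
\end{proof}

\section{Quasimodes Exist Only Inside the Parabola}\label{sec:range}

\begin{lemma}\label{lem:range}
If $z\in\Lambda(P,\Omega)$, then $\kappa>0$.
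\end{lemma}

\begin{proof}
Let $u$ be a quasimode and $w=e^{-ib\la X,x\ra/h}u$. Since
$(\la X,\partial\ra w,w)$ is imaginary and $\Re\omega=1$, \eqref{eq:Q} and
Poincar\'e's inequality give
\[
O(h^\infty)=\Re\big[\bar\omega(Qw,w)\big]=\|h\partial w\|^2-\kappa
\geq ch^2-\kappa.\qedhere
\]
\end{proof}

\section{Construction of Quasimodes Via a Neumann Series}\label{sec:construct}

The set $\partial\Omega_+$ contains any point of $\overline\Omega$ that maximizes
$\la X,x\ra$. Hence Lemma \ref{lem:range} and the next proposition prove parts
(1) and (3) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:construct}
If $\kappa>0$ and $x_0\in\partial\Omega_+$, there is a quasimode $u$ for $z$ with
$\ES_h(u)=\{x_0\}$. If $\partial\Omega$ is real analytic near $x_0$, we can
arrange that $\|P_zu\|=O(e^{-c/h})$.
\end{prop}

After a rigid motion, $x_0=0$ and $\Omega=\{x_d>g(y)\}$ near $0$, where
$y=(x_1,\dots,x_{d-1})$, $g(0)=0$, and $\partial g(0)=0$. Put
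$a=-X_d=\la X,\nu(0)\ra>0$ and $s=(x_d-g(y))/h$. On functions
$e^{-|y|^2/2h}w(s,y)$, the operator $h\partial_{x_d}$ acts on $w$ as
$\partial_s$, and $h\partial_{x_i}$, $i<d$, acts as
\[
Z_i=h\partial_{y_i}-y_i-(\partial_ig)\partial_s.
\]
Thus $Q$ acts as $L+R$, where
\[
L=-\partial_s^2-a\omega\partial_s-\kappa,\qquad
R=\sum_{i<d}(\omega X_iZ_i-Z_i^2).
\]

The roots of $\lambda^2+a\omega\lambda+\kappa$ have positive product, so their
real parts have the same sign. These real parts add up to $-a$, so both are
negative. Hence, for some $\gamma>0$, the solution of
\[
Lk=0,\qquad k(0)=0,\quad k'(0)=-1
\]
is $O(e^{-2\gamma s})$ for $s\geq0$, as are its derivatives. Define
\[
Ef(s)=\int_0^sk(s-\sigma)f(\sigma)\,d\sigma,\qquad
|f|_j=\max_{l\leq j}\,\sup_{s\geq0}e^{\gamma s}|\partial_s^lf(s)|.
\]
Then $LEf=f$, $Ef(0)=0$, and $|Ef|_{j+2}\leq C_j|f|_j$. Setting
\[
w_n=(-ER)^nk,\qquad W_N=w_0+\dots+w_N,
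\]
we obtain
\begin{equation}\label{eq:series}
(L+R)W_N=Rw_N,\qquad W_N|_{s=0}=0.
\end{equation}
We claim that, for real $y$ in a fixed neighborhood of $0$ and small $h$,
\begin{gather}
|W_N|_1+\sum_i|Z_iW_N|_0\leq C,\qquad
|W_N-k|\leq\tfrac12\sup|k|\ \text{ if }|y|\leq h^{1/2},\label{eq:size}\\
e^{-|y|^2/2h}|Rw_N|_0\leq
\begin{cases}
Ce^{-c/h}&\text{for $g$ analytic and a suitable $N=N(h)$},\\
Ch^{(N+1)/2}&\text{for $g$ smooth and any fixed $N$}.
\end{cases}\label{eq:error}
\end{gather}
In the smooth case $C$ may depend on $N$.

\subsection{The Analytic Case}
For small $r$, the function $g$ is holomorphic on the polydisc of radius $r$
about $0\in\C^{d-1}$, and $|\partial g|\leq Cr$ there. For $\rho\leq r$ and $w$
holomorphic in $y$, let $\|w\|_{j,\rho}$ be the supremum of $|w(\cdot,y)|_j$ over
the polydisc of radius $\rho$. Cauchy's inequality gives
$\|h\partial_{y_i}w\|_{j,\rho-h/r}\leq r\|w\|_{j,\rho}$, and so
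\[
\|Z_iw\|_{j-1,\rho-h/r}\leq Cr\|w\|_{j,\rho},\qquad j=1,2.
\]
Consequently, with $C_0$ independent of $r$, $\rho$, and $h$,
\[
\|Rw\|_{0,\rho-2h/r}+\|ERw\|_{2,\rho-2h/r}\leq C_0r\|w\|_{2,\rho}.
\]
Take $N+1=\lfloor r^2/4h\rfloor$, so that $N+1$ steps reduce the radius by at
most $r/2$. For $n\leq N$ it follows that
\[
\|w_n\|_{2,r/2}+\|Z_iw_n\|_{0,r/2}+\|Rw_n\|_{0,r/2}\leq C(C_0r)^n.
\]
Fixing $r$ small and summing over $n$ gives \eqref{eq:size}. The case $n=N$
gives \eqref{eq:error}.

\subsection{The Smooth Case}
Put $\rho=|y|+h^{1/2}$. Say that $w$ has order $n$ if
$|\partial_y^\alpha w(\cdot,y)|_j\leq C_{\alpha j}\rho^{n-|\alpha|}$ for all
$\alpha$ and $j$, uniformly for small $h$ and small real $y$. Then $k$ has order
$0$ and $E$ preserves the order. Each $Z_i$ raises it by one, because
$h\leq\rho^2$ and both $y_i$ and $\partial_ig$ vanish at $0$. Thus $w_n$ has order
$n$ and $Rw_N$ has order $N+1$. This gives \eqref{eq:size}, and also
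\eqref{eq:error}, since $\rho^ne^{-|y|^2/2h}\leq C_nh^{n/2}$.

\subsection{Cutting Off and Normalizing}
Let $\theta$ be a cutoff with small support, equal to $1$ near $0$, and put
\[
v_N=\theta e^{ib\la X,x\ra/h}e^{-|y|^2/2h}W_N,\qquad u_N=v_N/\|v_N\|.
\]
These functions vanish on $\partial\Omega$. By \eqref{eq:size},
$e^{-|y|^2/2h}W_N$ and its gradient are exponentially small outside any fixed
neighborhood of $0$, so $\theta$ contributes an exponentially small error. Also,
$|W_N|\geq c>0$ when $|y|\leq h^{1/2}$ and $s$ lies in a fixed interval, so
$\|v_N\|\geq ch^{(d+1)/4}\geq ch^d$.

In the analytic case, \eqref{eq:series} and \eqref{eq:error} now show that
$u=u_{N(h)}$ satisfies $\|P_zu\|=O(e^{-c/h})$. In the smooth case they give
$h_N\downarrow0$ such that
\[
\|P_zu_N\|\leq h^{N/2-d},\qquad
\|u_N\|_{L^2(\Omega\cap\{|x|>1/N\})}\leq h^N\qquad\text{for }h\leq h_N,
\]
and we obtain $u$ by patching. In both cases $\ES_h(u)\subset\{0\}$, with
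equality because $\|u\|=1$. This proves Proposition \ref{prop:construct}.\qed

\section{A Carleman Estimate with Quadratic Weights}\label{sec:carleman}

Let $\psi$ be a real quadratic polynomial with Hessian $H$, and let
$0<\e=\e(h)\to0$ as $h\to0$. Put
\[
P_\psi=e^{\e\psi/h}P_ze^{-\e\psi/h},\qquad Y=X+2\e\partial\psi.
\]
We take $h$ so small that $|Y|\leq2$ on $\Omega$.

\begin{lemma}\label{lem:carleman}
Let $v\in H^2(\Omega)\cap H_0^1(\Omega)$, and suppose that $\la Y,\nu\ra\leq0$ on
$\partial\Omega\cap\supp v$. Then
\begin{gather}
h\e\int_\Omega\Big(4\la Hh\partial v,h\partial\bar v\ra+\la HY,Y\ra|v|^2\Big)
\leq\|P_\psi v\|^2,\label{eq:carleman}\\
\|h\partial v\|^2\leq\|P_\psi v\|^2+(1+|z|)\|v\|^2.\label{eq:gradient}
\end{gather}
\end{lemma}

\begin{proof}
We have $P_\psi=P_1+P_2$, where
\[
P_1=-h^2\Delta+V,\quad V=\tfrac14(1-|Y|^2)-\Re z,\quad
P_2=h\la Y,\partial\ra+\tfrac h2\dv Y-ib.
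\]
Taking the real part of $(P_\psi v,v)$ gives \eqref{eq:gradient}. Next,
$\partial_jY_l=2\e H_{jl}$, so $\dv Y$ is constant, and
$\partial v=\nu\,\partial_\nu v$ on $\partial\Omega$. Integration by parts
therefore gives
\begin{align*}
2\Re(-\Delta v,P_2v)&=4h\e\int_\Omega\la H\partial v,\partial\bar v\ra
-h\int_{\partial\Omega}\la Y,\nu\ra|\partial_\nu v|^2,\\
2\Re(Vv,P_2v)&=-h\int_\Omega\la Y,\partial V\ra|v|^2
=h\e\int_\Omega\la HY,Y\ra|v|^2.
\end{align*}
Since $\|P_\psi v\|^2\geq2\Re(P_1v,P_2v)$, \eqref{eq:carleman} follows.
\end{proof}

\section{Localization of Quasimodes}\label{sec:support}

In this section $u$ is a quasimode for $z$. We prove parts (2), (4), and (5) of
Theorem \ref{thm:main}.

\subsection{The Illuminated Side}
The weight in the first lemma is the one used in \cite[Lemma 8.4]{G}.

\begin{lemma}\label{lem:illuminated}
$\ES_h(u)\cap\overline{\partial\Omega_+}\neq\emptyset$.
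\end{lemma}

\begin{proof}
Otherwise there is a cutoff $\theta$ equal to $1$ near $\ES_h(u)$ and to $0$ near
$\overline{\partial\Omega_+}$. Then $\|\theta u\|\to1$, and $P_z(\theta u)$ is
negligible by \eqref{eq:energy}. Take $\e=h$, $\psi=\la X,x\ra^2$, and
$v=e^\psi\theta u$. For small $h$, the vector $Y$ is a positive multiple of $X$,
$H\geq0$, and $\la HY,Y\ra\geq1$. So \eqref{eq:carleman} gives
$h^2\|v\|^2=O(h^\infty)$, a contradiction.
\end{proof}

\subsection{The Shadow Side and Exterior Normals}
Call $\mu\in\R^d$ an \emph{exterior normal} to a set $F$ at $x_0\in F$ if
$\la\mu,x-x_0\ra\leq C|x-x_0|^2$ for all $x\in F$ near $x_0$. For example,
$\nu(x_0)$ is an exterior normal to $\overline\Omega$ at $x_0\in\partial\Omega$.

\begin{prop}\label{prop:normal}
{\rm(a)} If $x_0\in\partial\Omega_-$, then $x_0\notin\ES_h(u)$.

{\rm(b)} If $\mu$ is an exterior normal to $F_\xi$ at $x_0\in F_\xi$, then
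$\la\mu,X\ra=\la\mu,\xi\ra=0$.
\end{prop}

\begin{proof}
We treat both cases together, with $x_0=0$. In case (a), let $F=\overline\Omega$,
let $\mu$ be a positive multiple of $\nu(0)$, and put $m=\la\mu,X\ra^2>0$. In
case (b), let $F=F_\xi$ and suppose that $m=\la\mu,X\ra^2+\la\mu,\xi\ra^2>0$.
Scaling $\mu$, we may assume that $\la\mu,x\ra\leq|x|^2$ on $F$ near $0$. Put
\[
\psi(x)=\la\mu,x\ra+M\la\mu,x\ra^2-3|x|^2,\qquad M=25(2+|z|)/m.
\]
Choose a closed ball $B=\{|x|\leq r\}$ so small that $M|\la\mu,x\ra|\leq1$ on $B$
and $\la\mu,x\ra\leq|x|^2$ on $F\cap B$. Then $\psi\leq-|x|^2$ on $F\cap B$. We
also require $B\cap\partial\Omega\subset\partial\Omega_-$ in case (a), and
$B\subset\Omega$ in case (b). With $\delta=r^2/10$, the compact set
\[
K=\{x\in\overline\Omega:\ r/2\leq|x|\leq r,\ \psi(x)\geq-2\delta\}
\]
is disjoint from $F$.

In case (a), $K$ is empty and we put $w=u$. In case (b), compactness gives a ball
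$V'$ centered at $\xi$ such that $w=\chi(hD)u$ is negligible near $K$ for every
$\chi\in C_c^\infty(V')$. We shrink $V'$ so that
$2|\la\mu,\eta\ra|\geq|\la\mu,\xi\ra|$ for $\eta$ in the concentric ball $V''$ of
twice the radius. In both cases, by \eqref{eq:energy} and \eqref{eq:local},
$P_zw$ is negligible on $B\cap\Omega$, while $w$ and $h\partial w$ are bounded in
$L^2(B\cap\Omega)$ and negligible on $K$.

Let $\theta\in C_c^\infty(\{|x|<r\})$ equal $1$ for $|x|\leq r/2$. Fix $\tau>0$
and put
\[
\e=\tau h\log(1/h),\qquad v=e^{\e\psi/h}\theta w=h^{-\tau\psi}\theta w.
\]
At a point of $\overline\Omega\cap\supp\partial\theta$ outside $K$, the weight is
at most $h^{2\tau\delta}$. Hence
\begin{equation}\label{eq:upper}
\|P_\psi v\|=\big\|h^{-\tau\psi}(\theta P_zw+[P,\theta]w)\big\|
=O(h^{2\tau\delta}).
\end{equation}
We claim that, for small $h$,
\begin{equation}\label{eq:lower}
4\|\la\mu,h\partial\ra v\|^2+\|\la\mu,Y\ra v\|^2
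\geq\tfrac m2\|v\|^2-O(h^\infty).
\end{equation}
Since $Y\to X$ uniformly, the second term is at least
$\frac12\la\mu,X\ra^2\|v\|^2$. This settles case (a). In case (b), $\hat w$ is
supported in $h^{-1}V'$. All derivatives of $h^{-\tau\psi}\theta$ are $O(h^{-C})$
with the same exponent $C$, so its Fourier transform is $O(h^\infty)$ in
$L^1(\{|\eta|>c/h\})$ for every $c>0$. By Young's inequality, $\hat v$ is
negligible outside $h^{-1}V''$. By Plancherel's theorem, the first term in
\eqref{eq:lower} is then at least $\la\mu,\xi\ra^2\|v\|^2-O(h^\infty)$. This
proves the claim.

For small $h$ we have $\la Y,\nu\ra<0$ on $B\cap\partial\Omega$, so Lemma
\ref{lem:carleman} applies, with $H=2M\mu\otimes\mu-6I$. Inserting
\eqref{eq:lower}, \eqref{eq:gradient}, and $|Y|\leq2$ into \eqref{eq:carleman},
we find
\[
h\e\big(Mm-24(2+|z|)\big)\|v\|^2\leq(1+24h\e)\|P_\psi v\|^2+O(h^\infty).
\]
By the choice of $M$ and \eqref{eq:upper}, $\|v\|=O(h^{2\tau\delta-1})$. On the
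neighborhood $V=\{|x|<r/2,\ \psi>-\delta\}$ of $0$ this gives
\[
\|w\|_{L^2(V\cap\Omega)}=O(h^{\tau\delta-1}).
\]
Neither $V$ nor $\delta$ depends on $\tau$ or $\chi$, and $\tau$ is arbitrary.
Thus $0\notin\ES_h(u)$ in case (a). In case (b) we get $0\notin F_\xi$, a
contradiction.
\end{proof}

\subsection{The Interior}
The next lemma is Bony's argument \cite{B} for constant vector fields.

\begin{lemma}\label{lem:bony}
If $x\in F_\xi$, $T\in\operatorname{span}(X,\xi)$, and
$2|T|<\dist(x,\partial\Omega)$, then $x+T\in F_\xi$.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$ let $\phi(t)=\dist(x+tT,F_\xi)^2$. The distance is at most
$|T|$, so it is attained at some $y\in F_\xi$. The vector $\mu=x+tT-y$ is an
exterior normal at $y$, since $2\la\mu,y'-y\ra\leq|y'-y|^2$ for $y'\in F_\xi$. By
Proposition \ref{prop:normal}, $\la\mu,T\ra=0$, whence
\[
\phi(t+s)\leq|\mu+sT|^2=\phi(t)+s^2|T|^2.
\]
Taking $n$ steps of length $1/n$ gives $\phi(1)\leq|T|^2/n$. Let $n\to\infty$.
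\end{proof}

\begin{proof}[Proof of parts (2), (4), and (5) of Theorem \ref{thm:main}]
Part (4) is Proposition \ref{prop:normal}(a). It says that
$\ES_h(u)\cap\partial\Omega\subset\Gamma_+$.

Let $x\in\ES_h(u)\cap\Omega$. By Lemma \ref{lem:slices}, $x\in F_\xi$ for some
$\xi\in\Sigma$. Since $|\xi|^2-\la X,\xi\ra^2=\kappa>0$, the set
$A=x+\operatorname{span}(X,\xi)$ is a plane. By Lemma \ref{lem:bony},
$A\cap F_\xi$ is both open and closed in $A\cap\Omega$, so it contains the
section $U\subset A$ through $x$. As $\ES_h(u)$ is closed,
\[
\partial U\subset\ES_h(u)\cap\partial\Omega\subset\Gamma_+.
\]
Thus $U$ is exceptional. Moreover, $x$ lies on a segment in $\overline U$ with
endpoints in $\partial U$, so $x\in\ch_{\overline\Omega}(\Gamma_+)$. With Lemma
\ref{lem:illuminated}, this proves (2) and the first sentence of (5).

Finally, let $U\subset A$ be any exceptional section, and take affine coordinates
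$(t_1,t_2)$ on $A$ with $X=\partial_{t_1}$. For $c$ in the open interval
$t_2(U)$, start at a point of $U$ with $t_2=c$ and move in the direction $-X$
until first reaching $\partial\Omega$, at $y_c\in\partial U$. Then
$\la X,\nu(y_c)\ra\leq0$, and equality holds because $U$ is exceptional. Away
from the points where $A$ is tangent to $\partial\Omega$, the set
$A\cap\partial\Omega$ is a smooth curve. If $y_c$ lies on this curve, then $c$ is
a critical value of $t_2$ on it. By Sard's theorem, $A$ is therefore tangent to
$\partial\Omega$ at $y_c$ for almost every $c$, hence at uncountably many points.
If $d=2$ or $\Omega$ is convex, a plane that meets $\Omega$ is nowhere tangent to
$\partial\Omega$. If $d=1$, there are no sections.
\end{proof}

\section{A Quasimode with Interior Essential Support}\label{sec:example}

We now prove Theorem \ref{thm:example}. Write $\zeta=x_1+ix_2$ and
$x''=(x_3,\dots,x_d)$. For $X=e_1$ and $z=1/4$,
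\[
\widetilde Q:=e^{ix_2/2h}P_ze^{-ix_2/2h}=-h^2\Delta+2h\partial_{\bar\zeta},
\]
so $\widetilde Qh^{G(\zeta)}=0$ whenever $G$ is holomorphic. The boundary values
of such a solution can be removed by a boundary layer on $\partial\Omega_+$.
Elsewhere on the boundary we need $\Re G$ to be large. We achieve this on a
sequence of comb-shaped sections that converge to an exceptional one.

\subsection{The Domain}

\begin{lemma}\label{lem:comb}
There are $f\in C_c^\infty(\R^2;[0,1))$ with $\{f>0\}=(-2,2)^2$, numbers
$\e_n\downarrow0$, and functions $G_n(\zeta)$ holomorphic near
$\{f\geq\e_n/20\}$, such that on this set
\begin{enumerate}
\item[(i)] $\Re G_n>0$, and $\Re G_n\leq3$ where $x_1\geq0$;
\item[(ii)] $\partial_1f<0$ at each point where $f\leq\e_n/10$ and
$\Re G_n\leq n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g=1-e^{-\zeta}$ takes values in $(-\infty,0]$ exactly on the slits
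$S=(-\infty,0]+2\pi i\Z$. Off $S$, define $G=g^{1/4}+g^{-1/4}$ using principal
branches. Then
\[
\Re G\geq\big(|g|^{1/4}+|g|^{-1/4}\big)/\sqrt2>0.
\]
So $\Re G\to\infty$ uniformly as $\Re\zeta\to-\infty$, and also as
$\dist(\zeta,2\pi i\Z)\to0$. For $\Re\zeta\geq1$ we have $|G|\leq3$.

Let $r_n=2-2^{-n}$. Fix $n\geq1$ and put $l=(r_n-r_{n-1})/4$ and
$c=-r_{n-1}-l$. Define $G_n(\zeta)=G((\zeta-c)/\delta)$ off $c+\delta S$, where
$0<\delta\leq1$ is so small that $\Re G_n>n+1$ for $x_1\leq c-l$. Since $c<-1$,
(i) holds. Next choose $0<\eta<l$ so small that $\Re G_n>n+1$ whenever
$|x_1-c|\leq\eta$ and $\dist(x_2,2\pi\delta\Z)\leq\eta$. Take smooth functions
$\alpha,\beta_1,\beta_2:\R\to[0,1]$ such that
\begin{itemize}
\item $\alpha$ is supported in $(-r_n,r_n)$, equals $1$ on $[c-l,l-c]$, and is
nonincreasing on $[0,\infty)$;
\item $\beta_1=1$ near $(-\infty,c]$, and $\beta_1=0$ on $[c+\eta,\infty)$;
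\item $\beta_2=1$ near $2\pi\delta\Z$, and $\beta_2=0$ at distance more than
$\eta$ from that set.
\end{itemize}
Put
\[
\chi_n=\alpha(x_1)\alpha(x_2)\big(1-\beta_1(x_1)\beta_2(x_2)\big).
\]
This function is supported in $(-r_n,r_n)^2\setminus(c+\delta S)$ and equals $1$
on $[-r_{n-1},r_{n-1}]^2$. Where $\Re G_n\leq n+1$ we have $\alpha'(x_1)\leq0$
and $\beta_1'(x_1)\beta_2(x_2)=0$, so $\partial_1\chi_n\leq0$ there.

Let $\e_0=1$, and let $0<\e_n\leq10^{-3}\e_{n-1}$ decrease so fast that
\[
f=e^{-x_1}\sum_{n\geq1}\e_n\chi_n
\]
converges in $C^\infty$. Off $\supp\chi_n$ we have
$f\leq e^2\sum_{j>n}\e_j<\e_n/20$. Hence $\{f\geq\e_n/20\}\subset\supp\chi_n$,
where $G_n$ is defined. On $[-r_{n-1},r_{n-1}]^2$ we have
$f\geq e^{-2}\e_n>\e_n/10$. So, near a point with $\e_n/20\leq f\leq\e_n/10$, we
have $\chi_j=0$ for $j<n$ and $\chi_j=1$ for $j>n$. At such a point
$\partial_1f=-f+e^{-x_1}\e_n\partial_1\chi_n$, which gives (ii).
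\end{proof}

Let $\Omega$ be any bounded smooth domain that agrees with
$\{x_3>-f(x_1,x_2)\}$ in the cube $\mathcal C=(-3,3)^d$. A point of
$\partial\Omega\cap\mathcal C$ is illuminated exactly when $\partial_1f<0$. The
square $(-2,2)^2\times\{0\}$ is an exceptional section, since $\partial f=0$ on
its boundary. Fix a small closed ball
$K\subset\Omega\cap\mathcal C\cap\{x_1>0\}$ centered at $e_1/2$.

\subsection{The Quasimode}
Fix a large $n$. All constants may depend on $n$, but $K$ does not. Choose
$\phi\in C_c^\infty((-1,1)^{d-2})$, supported where $\e_n/20<-x_3<\e_n/10$, such
that $\phi(x'')=1$ on a nonempty open subset of $K$. The set
$\{x\in\overline\Omega\cap\mathcal C:x''\in\supp\phi\}$ is compact, and
$f\geq\e_n/20$ on it. The functions $v_j$ below are supported in this set, and we
extend them by zero to the rest of $\overline\Omega$.

Consider polynomials in $\bar\zeta$ whose coefficients are holomorphic in $\zeta$
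and smooth in $x''$. They are preserved by
$\Delta=4\partial_\zeta\partial_{\bar\zeta}+\Delta_{x''}$, and by the right
inverse $J$ of $\partial_{\bar\zeta}$ that replaces $\bar\zeta^j$ by
$\bar\zeta^{j+1}/(j+1)$. Put
\[
v_j=\big(\tfrac h2J\Delta\big)^j\big(h^{G_n}\phi\big),\qquad v=v_0+\dots+v_n,
\]
so that $\widetilde Qv=-h^2\Delta v_n$. Each $v_j$ is $h^{j+G_n}$ times a
polynomial in $\log h$ whose coefficients are smooth and independent of $h$. On
the open set where $\phi=1$, we have $v=h^{G_n}$.

Let $\theta\in C^\infty(\R)$ equal $1$ on $(-\infty,n]$ and $0$ on
$[n+1,\infty)$, and put $v^\sharp=\theta(\Re G_n)v$. Since $|h^{G_n}|\leq1$, and
$|h^{G_n}|\leq h^n$ where $\theta(\Re G_n)\neq1$,
\begin{equation}\label{eq:sharp}
v^\sharp=O(1),\qquad \widetilde Qv^\sharp=O(h^{n+1}|\log h|^C).
\end{equation}
Each derivative of $v^\sharp$ is bounded by a power of $|\log h|$. By (ii),
$v^\sharp|_{\partial\Omega}$ is supported in a compact set
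$\Gamma'\subset\partial\Omega_+$ that is independent of $h$.

It remains to remove these boundary values. In a thin collar that misses $K$,
write $x=y-hs\nu(y)$ with $y\in\partial\Omega$. Then
\[
\widetilde Q=\widetilde L+h\widetilde R,\qquad
\widetilde L=-\partial_s^2-\lambda(y)\partial_s,\qquad\lambda=\nu_1+i\nu_2,
\]
where $\widetilde R$ is a differential operator in $(s,y)$ whose coefficients are
smooth functions of $(h,hs,y)$. We extend them to all $s\geq0$ by a cutoff in
$hs$. On $\Gamma'$ we have $\Re\lambda\geq2\gamma$ for some $\gamma>0$. The
operator
\[
\widetilde EF(s,y)=\int_0^se^{-\lambda(y)(s-\sigma)}
\int_\sigma^\infty F(t,y)\,dt\,d\sigma
\]
satisfies $\widetilde L\widetilde EF=F$ and $\widetilde EF|_{s=0}=0$. Both
$\widetilde E$ and $\widetilde R$ act continuously, uniformly in $h$, on the
space of smooth functions supported in $[0,\infty)\times\Gamma'$ whose
derivatives of all orders are $O(e^{-\gamma s})$. Put
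\[
w_j=(-h\widetilde E\widetilde R)^j
\big(e^{-\lambda s}v^\sharp|_{\partial\Omega}\big),\qquad w=w_0+\dots+w_n.
\]
Then $w=v^\sharp$ on $\partial\Omega$, $w=O(1)$, and
\[
(\widetilde L+h\widetilde R)w=h\widetilde Rw_n=O(h^{n+1}|\log h|^C).
\]
We cut $w$ off inside the collar, at the cost of an exponentially small error.

The function $U_n=e^{-ix_2/2h}(v^\sharp-w)$ vanishes on $\partial\Omega$. By
\eqref{eq:sharp} and (i),
\[
\|P_zU_n\|\leq C_nh^n,\qquad\|U_n\|\leq C_n,\qquad
\|U_n\|_{L^2(K)}\geq c_nh^3.
\]
Hence there are $h_n\downarrow0$ such that $u_n=U_n/\|U_n\|$ satisfies
\[
\|P_zu_n\|\leq h^{n-4},\qquad\|u_n\|_{L^2(K)}\geq h^4\qquad
\text{for }h\leq h_n.
\]
Patching the $u_n$ gives a quasimode $u$ with $\|u\|_{L^2(K)}\geq h^4$. Since $K$
is compact, it meets $\ES_h(u)$. This proves Theorem \ref{thm:example}.\qed

\end{document}
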